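\documentclass[draftcls,onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\UN}{\mathbf{1}}
\newcommand{\fe}{\phi_{\textsf{e}}}
\newcommand{\fd}{\phi_{\textsf{d}}}
\newcommand{\Fe}{\Phi_{\textsf{e}}}
\newcommand{\Fd}{\Phi_{\textsf{d}}}
\newcommand{\NE}{\Phi^{\textsf{NE}}}
\DeclareMathOperator{\cav}{cav}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Undecidability of Strategic Communication\\ without Commitment}
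\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An encoder observes an i.i.d.\ source and sends a block of symbols to a decoder whose preferences differ from its own. If the encoder commits to its strategy, its optimal long-run utility has a single-letter expression due to Le Treust and Tomala. These authors later conjectured a single-letter expression for the Nash equilibria of the game without commitment. We prove that no computable expression exists, even for a perfect channel. No algorithm can separate the finite games in which some equilibrium, at some block-length, gives the encoder its full commitment utility, from the games in which every equilibrium, at every block-length, gives it the utility of silence. We attach a game to any system of permutation equations and determine its best equilibrium utility exactly at each block-length. The edge-isoperimetric inequality on the cube forces every useful equilibrium to arrange the stages into a solution of the system. We also show that exact and approximate equilibria can have different long-run limits, one equal to the utility of silence and the other reaching the commitment utility.
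\end{abstract}

\section{Introduction}\label{sec:Intro}

What can an encoder obtain when nobody holds it to its encoding rule? An autonomous device may announce a code and then, after seeing the source, send whichever codeword suits it best. The decoder anticipates this, so the two strategies must form a Nash equilibrium. Long blocks help, because the decoder can check the reports on different stages against each other. It is natural to expect a single-letter formula that says how much they help, as for cooperative coding. We show that this expectation is wrong.

In Economics, communication without commitment is the ``cheap talk'' game of Crawford-Sobel \cite{CS82}. Its counterpart with commitment is the ``Bayesian persuasion'' game of Kamenica-Gentzkow \cite{KG11}, which is solved by concavification. Bundling many problems can partly replace commitment: Chakraborty-Harbaugh \cite{CH07} show that comparisons across issues are credible, and Jackson-Sonnenschein \cite{JS07} discipline reports by quotas. Lin-Liu \cite{LL24} study a one-shot sender who may deviate only without changing the distribution of messages. Jain \cite{Jain26} proves that the convex hull of the resulting payoffs is the set of uniform equilibrium payoffs of a dynamic game with i.i.d.\ states. On the computational side, Babichenko \emph{et al.} \cite{BTXZ24} show that the sender's best one-shot equilibrium utility is NP-hard to approximate, and that the decision problem belongs to NP.

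In Information Theory, Gaussian signaling games are studied in \cite{ALB17}, \cite{SYG17}. For finite alphabets, Le Treust-Tomala characterize the long-run utility of a committed encoder over a noisy channel \cite{LT19}, also when the decoder has state information \cite{LT18}. Commitment by the decoder leads to the mismatched distortion problem of Lapidoth \cite{Lap97}, see also \cite{KS22}. The game without commitment is considered in \cite[Sec.~VI]{LT20}. That article proposes a single-letter set $\mc N$ for the limit of $\varepsilon$-equilibria, and conjectures that exact equilibria converge to the same set.

Undecidability has been established for several cooperative problems, such as network coding \cite{Li23}, \cite{KY22} and, recently, the quantum capacity \cite{Xiao26}. From these works we take the general plan of forcing a good code to contain a permutation representation of a group. They do the forcing by entropy constraints. This tool is unavailable here, since our channel is perfect and its capacity never binds. We rely instead on two features of the strategic problem:
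\begin{itemize}
\item[$\bullet$] The encoder's incentives give an \emph{upper} bound on the number of actions that can react to one source bit.
\item[$\bullet$] The decoder's beliefs, combined with the isoperimetric inequality, give a \emph{lower} bound on the same number.
\end{itemize}
When the two bounds meet, an equilibrium has a rigid combinatorial form. The contributions of this article are as follows:
\begin{itemize}
\item[$\bullet$] For every system of permutation equations we construct a finite game, and we determine its best equilibrium utility at every block-length. Mixed strategies are allowed.
\item[$\bullet$] We deduce that it is undecidable whether the encoder can ever do better than silence. The gap is as large as possible: the long-run utility is either that of silence or that of full commitment.
\item[$\bullet$] We disprove the conjecture of \cite{LT20}, and we show that no computable expression can repair it. In the worst case, no computable converse improves on the commitment bound of \cite{LT18}.
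\item[$\bullet$] We exhibit a game in which the limits $n\to\infty$ and $\varepsilon\to0$ cannot be exchanged. The reason is the difference between finite and approximately finite groups, which Slofstra \cite{Slo19} exploited for nonlocal games.
\end{itemize}

The problem is formulated in Sec.~\ref{sec:Problem}. The games are constructed in Sec.~\ref{sec:Systems} and \ref{sec:Game}, the main result is stated in Sec.~\ref{sec:Main}, and its consequences are drawn in Sec.~\ref{sec:Formulas}. Sec.~\ref{sec:Example} works out the smallest example. The proofs are in App.~\ref{app:Commitment}--\ref{app:Groups}.

\section{Strategic Coding Problem}\label{sec:Problem}

\subsection{Coding Strategies and Utility Functions}

A \emph{game} consists of finite alphabets $\mc U$ and $\mc V$, a source distribution $\PP\in\Delta(\mc U)$, and utility functions $\fe,\fd:\mc U\times\mc V\to\R$. Here $\Delta(\mc U)$ is the probability simplex. When a game is the input of an algorithm, all its data are rational. The channel is perfect, with a finite alphabet $\mc X$ such that $|\mc X|\geq|\mc U|$, and the decoder has no state information. This is a special case of the model of \cite{LT18}, so our impossibility results also apply to that model.

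\begin{definition}[Strategies and Long-Run Utilities]
For a block-length $n\ge1$, the encoder and the decoder choose
\begin{align}
\sigma:\mc U^n\longrightarrow\Delta(\mc X^n),\qquad \tau:\mc X^n\longrightarrow\Delta(\mc V^n).
\end{align}
The source $U^n$ is i.i.d.\ with distribution $\PP$, and the long-run utilities are
\begin{align}
\Fe^n(\sigma,\tau)=\E_{\sigma,\tau}\Big[\frac1n\sum_{j=1}^n\fe(U_j,V_j)\Big],\qquad
\Fd^n(\sigma,\tau)=\E_{\sigma,\tau}\Big[\frac1n\sum_{j=1}^n\fd(U_j,V_j)\Big].
\end{align}
We call the indices $j\in\{1,\dots,n\}$ \emph{stages}.
\end{definition}

\subsection{Cheap Talk Game}

\begin{definition}[Equilibrium Utility]
A pair $(\sigma,\tau)$ is an \emph{$\varepsilon$-equilibrium} if neither player can raise its long-run utility by more than $\varepsilon$ by changing its own strategy. It is an \emph{equilibrium} if $\varepsilon=0$. We denote by $\NE_{n,\varepsilon}$ the largest value of $\Fe^n$ over the $\varepsilon$-equilibria, and we set
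\begin{align}
\NE_n=\NE_{n,0},\qquad \NE_\infty=\lim_{n\to\infty}\NE_n=\sup_{n\ge1}\NE_n.
\end{align}
\end{definition}
The limit exists by Fekete's lemma, because two equilibria played on consecutive blocks form an equilibrium.

We compare $\NE_\infty$ with two benchmarks. An action $v$ is a \emph{best-reply} to a belief $\nu\in\Delta(\mc U)$ if it maximizes $\E_\nu[\fd(U,v)]$. Let $\psi_{\textsf e}(\nu)$ be the smallest value of $\E_\nu[\fe(U,v)]$ over these best-replies.

\begin{definition}[Silence and Commitment]
The \emph{utility of silence} is $\psi_{\textsf e}(\PP)$. The \emph{commitment utility} is the concavification $\Fe^\star=\cav\psi_{\textsf e}(\PP)$.
\end{definition}
By \cite{LT18}, $\Fe^\star$ is the optimal long-run utility of a committed encoder. The information constraint of that article is void here, since $|\mc X|\ge|\mc U|$.

\section{Characterization}\label{sec:Characterization}

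\subsection{Systems of Permutation Equations}\label{sec:Systems}

\begin{definition}[Systems and Solutions]
A \emph{system} $\mc S$ has unknowns $\pi_1,\dots,\pi_K$ and equations $t=1,\dots,T$, with $T\ge1$. Equation $t$ reads
\begin{align}
\pi_{k_3}=\pi_{k_2}\circ\pi_{k_1},\label{eq:Equation}
\end{align}
where $k_1,k_2,k_3$ are distinct indices that depend on $t$. Every unknown occurs in some equation.\\
$\bullet$ A \emph{solution} on a finite set $\Omega$ is a family of permutations of $\Omega$ \emph{without fixed points} that satisfies all the equations. We denote by $\kappa(n)$ the largest cardinality $|\Omega|\le n$ of a set that carries a solution. The empty set is allowed. The system is \emph{solvable} if $\kappa(n)>0$ for some $n$.\\
$\bullet$ A \emph{$\delta$-solution} on a nonempty finite set $\Omega$ is a family of permutations such that each one has at most $\delta|\Omega|$ fixed points, and each equation fails at no more than $\delta|\Omega|$ points.
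\end{definition}

\begin{proposition}\label{prop:Groups}
(i) No algorithm decides whether a given system is solvable.\\
(ii) Some system is not solvable and yet has a $\delta$-solution for every $\delta>0$.
\end{proposition}
This follows from classical results on groups, see App.~\ref{app:Groups}.

\subsection{The Game Attached to a System}\label{sec:Game}

We fix a system $\mc S$.

\begin{definition}[Slots, Sides and Links]
The set of \emph{slots} is $\mc I=\{1,\dots,T\}\times\{1,2,3\}$. Equation \eqref{eq:Equation} has three labelled \emph{sides}:
\begin{align}
(t,1)\to(t,2)\ \text{with label }k_1,\qquad (t,2)\to(t,3)\ \text{with label }k_2,\qquad (t,1)\to(t,3)\ \text{with label }k_3.
\end{align}
A \emph{link} is a pair of distinct sides with the same label. These two sides belong to different equations. We number the links $\ell=1,\dots,\Lambda$, and we list the sides of link $\ell$ in a fixed order as $p_\ell\to q_\ell$ and $p'_\ell\to q'_\ell$.
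\end{definition}

Let $S=3(4^{2T+1}+2^{\Lambda+1})$. We split $S$ among the slots of equation $t$ as follows:
\begin{align}
\rho_{(t,1)}=\tfrac S3+4^{2t-1},\qquad\rho_{(t,2)}=\tfrac S3+4^{2t},\qquad\rho_{(t,3)}=\tfrac S3-4^{2t-1}-4^{2t}.\label{eq:Rho}
\end{align}

\begin{definition}[Tests]
Let $\mc W=\{0,1\}^{\mc I}$. The list $\mc R$ of \emph{tests} consists of the following subsets $R\subset\mc W$, with weights $\lambda_R$.\\
$\bullet$ For each link $\ell$, the two sets $\{w_{p'_\ell}=1,\,w_{p_\ell}=0\}$ and $\{w_{q_\ell}=1,\,w_{q'_\ell}=0\}$, each with weight $2^\ell$.\\
$\bullet$ For each slot $p$, the set $R_p=\{w_p=1\}$, with weight $\rho_p-\sum_{\ell:\,p\in\{p'_\ell,q_\ell\}}2^\ell$.
\end{definition}
All weights are positive, and $\sum_{R\in\mc R}\lambda_R=\sum_p\rho_p=ST$. Let $\omega_p(w)$ be the total weight of the tests that $w$ enters or leaves when its coordinate $p$ is reversed. By inspection,
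\begin{align}
\omega_p(w)=\rho_p+\sum_{\ell=1}^\Lambda2^\ell\Big(\UN_{p=p_\ell}\,w_{p'_\ell}-\UN_{p=q_\ell}\,w_{q'_\ell}-\UN_{p=p'_\ell}\,w_{p_\ell}+\UN_{p=q'_\ell}\,w_{q_\ell}\Big).\label{eq:Omega}
\end{align}
If a point $w^p\in\mc W$ is given for each of the three slots $p$ of equation $t$, it follows that
\begin{align}
\sum_{p}\omega_p(w^p)=S+\sum_\ell\pm\,2^\ell\big(w^p_{\tilde p}-w^q_{\tilde q}\big).\label{eq:Links}
\end{align}
The last sum runs over the links $\ell$ that contain a side $p\to q$ of equation $t$. The other side of $\ell$ is denoted by $\tilde p\to\tilde q$, and the sign is $+$ if $p\to q$ is listed first.

\begin{definition}[Source and Target Beliefs]
A source symbol is $u=(b,\xi,\zeta)$. It consists of \emph{bits} $b\in\{0,1\}^{\mc I}$ and of \emph{shocks} $\xi\in\{\pm\frac12\}^{\mc R}$ and $\zeta\in\{\pm\frac12\}$. The distribution $\PP$ is uniform.

For $w\in\mc W$, the \emph{target belief} $\QQ_w\in\Delta(\mc U)$ has independent coordinates and uniform shocks. The bit $b_p$ equals $1$ with probability $1$ if $w_p=1$, and with probability $3/7$ if $w_p=0$.
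\end{definition}
The number $3/7$ is the probability that a given one of three fair bits equals $1$, conditional on their product being $0$.

\begin{definition}[Actions and Utility Functions]
The set $\mc V$ consists of the \emph{active} actions $w\in\mc W$ and of the \emph{outside} actions $(w,u',\pm)$, with $w\in\mc W$ and $u'\in\mc U$. Let
\begin{align}
L=4ST|\mc U|,\qquad N=2L+\frac{ST}{16},\qquad\theta=\frac14\min_{w\ne w'}\|\QQ_w-\QQ_{w'}\|_2^2.
\end{align}
The encoder gets $0$ from every outside action. The other utilities are
\begin{align}
\fe(u,w)&=\frac1N\Big(2L+L\zeta+S\sum_{p\in\mc I}w_p\big(b_p-\tfrac56\big)+\sum_{R\in\mc R}\lambda_R\,\xi_R\,\UN_{w\in R}\Big),\label{eq:Fe}\\
\fd(u,w)&=2\QQ_w(u)-\|\QQ_w\|_2^2,\\
\fd\big(u,(w,u',\pm)\big)&=\fd(u,w)+\theta\Big(\zeta\pm\big(\UN_{u=u'}-\QQ_w(u')\big)\Big).
\end{align}
We denote this game by $\Gamma_{\mc S}$.
\end{definition}
We comment on this construction.\\
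$\bullet$ The game is computable from $\mc S$, its data are rational, and $0\le\fe\le2$.\\
$\bullet$ The encoder likes every active action. In equilibrium, the decoder plays $w$ only if its belief is $\QQ_w$.\\
$\bullet$ Under $\QQ_w$ the shocks are uniform, so the message must not react to them. They tempt the encoder all the same, and the temptation grows with the number of actions that a false report would change.

\subsection{Main Result}\label{sec:Main}

\begin{theorem}[Exact Equilibrium Utility]\label{theo:Exact}
For every system $\mc S$, the game $\Gamma_{\mc S}$ has the following properties.\\
(a) The utility of silence is $0$ and the commitment utility is $\Fe^\star=1$.\\
(b) For every $n\ge1$,
\begin{align}
\NE_n=\frac{\kappa(n)}n.\label{eq:Exact}
\end{align}
(c) If $\mc S$ has a $\delta$-solution for every $\delta>0$, then $\liminf_{n\to\infty}\NE_{n,\varepsilon}\ge1$ for every $\varepsilon>0$.
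\end{theorem}
Part (a) is proved in App.~\ref{app:Commitment}. The achievability of \eqref{eq:Exact} and part (c) are proved in App.~\ref{app:Achievability}, and the converse in App.~\ref{app:Converse}.

\begin{theorem}[Main Result]\label{theo:Main}
Consider the games with a uniform source, $0\le\fe\le2$, utility of silence $0$ and commitment utility $1$. No algorithm distinguishes between the following two cases, even when it is promised that one of them holds.\\
1) For some $n$, an equilibrium gives the encoder utility $1$, and $\NE_\infty=1$.\\
2) For every $n$, every equilibrium gives the encoder utility $0$.
\end{theorem}
\begin{proof}
If $\mc S$ has a solution on $n\ge1$ points, then $\NE_n=1$ and $\NE_\infty=1$ by \eqref{eq:Exact}. If $\mc S$ is not solvable, then $\NE_n=0$ for all $n$, and case 2 holds because $\fe\geq0$. We conclude by Proposition~\ref{prop:Groups}(i).
\end{proof}

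\subsection{Consequences for Single-Letter Formulas}\label{sec:Formulas}

\begin{corollary}[No Computable Converse]\label{coro:Converse}
Consider an algorithm that, given a game, prints a finite or infinite list of valid upper bounds on $\NE_\infty$. There is a game with $\NE_\infty=0$ and $\Fe^\star=1$ on which every printed bound is at least $1$.

Moreover, among the games of case 1, the least $n$ with $\NE_n>0$ is not bounded by any total computable function of the game.
\end{corollary}
\begin{proof}
Suppose that the first claim fails. Given $\mc S$, run the algorithm on $\Gamma_{\mc S}$ and, in parallel, search for a nonempty solution of $\mc S$. Exactly one of two events eventually occurs: a bound smaller than $1$ is printed, or a solution is found. This decides solvability, a contradiction. A computable bound on $n$ would also decide solvability, by a finite search.
\end{proof}

The usual single-letter and finite-letter expressions maximize a computable continuous function of a joint distribution, under finitely many non-strict constraints of the same kind and with computable cardinality bounds. Such a maximum can be approximated from above by an algorithm. Hence no expression of this type equals $\NE_\infty$.

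We now turn to the set $\mc N$ of \cite[Sec.~VI]{LT20}, written with utilities in place of distortions. When $|\mc X|\ge|\mc U|$, it consists of the utility pairs of the distributions $\PP(u)\QQ(m|u)\QQ(v|m)$, for a finite auxiliary variable $M$, such that:\\
$\bullet$ $\QQ(v|m)$ is a best-reply of the decoder;\\
$\bullet$ given $\QQ(v|m)$, the joint distribution of $(U,M)$ maximizes the encoder's utility among all those with the same two marginals.\\
Conjecture 1 of \cite{LT20} states that the set of equilibrium utility pairs converges to $\mc N$.

\begin{corollary}[The Conjecture Fails]\label{coro:Conjecture}
(i) In every game $\Gamma_{\mc S}$, every point of $\mc N$ gives the encoder utility $0$. Thus, if $\mc S$ is solvable, some equilibrium utility pair lies outside the closed convex hull of $\mc N$, and $\NE_\infty=1$.\\
(ii) There is a game in which
\begin{align}
\lim_{n\to\infty}\ \lim_{\varepsilon\to0}\ \NE_{n,\varepsilon}=0\qquad\text{and}\qquad\lim_{\varepsilon\to0}\ \liminf_{n\to\infty}\ \NE_{n,\varepsilon}\ge1.
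\end{align}
\end{corollary}
\begin{proof}
(i) By linear programming duality for the transportation problem, there are prices on the values of $M$ such that each $u$ is sent only to values that maximize expected utility plus price. Proposition~\ref{prop:Converse} in App.~\ref{app:Converse} allows such prices. With $n=1$ it bounds the encoder's utility by $\kappa(1)=0$.

(ii) Take the system of Proposition~\ref{prop:Groups}(ii). For fixed $n$, compactness gives $\NE_{n,\varepsilon}\to\NE_n$ as $\varepsilon\to0$. We conclude by Theorem~\ref{theo:Exact}(b) and (c).
\end{proof}
Part (i) also shows that the outer bound asserted in \cite[Theorem 4]{LT20} does not hold as stated.

\begin{remark}[Scope]
Theorem~\ref{theo:Main} concerns exact equilibria, which are the object of the conjecture. The games $\Gamma_{\mc S}$ are not generic: in the useful equilibria the decoder is indifferent between several actions, as it usually is at an optimum of a persuasion problem. We do not settle whether the other iterated limit, with $n\to\infty$ first and $\varepsilon\to0$ afterwards, is computable.
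\end{remark}

\section{Example with One Equation}\label{sec:Example}

Take the single equation $\pi_3=\pi_2\circ\pi_1$. There are three slots and no links, and $|\mc U|=128$. We have $S=198$, and the three tests have weights $70$, $82$ and $46$. There is no solution on one or two points. On $\Z_n$ with $n\ge3$, the shifts by $1$, $1$ and $2$ form a solution. Theorem~\ref{theo:Exact} gives
\begin{align}
\NE_1=\NE_2=0,\qquad\NE_n=1\quad\text{for all }n\ge3.
\end{align}
For $n=3$, index the stages by $j\in\Z_3$. The encoder sends three bits $m_j$ and the decoder plays $w_j$, where
\begin{align}
m_j=b_{j,1}\,b_{j+1,2}\,b_{j+2,3},\qquad w_j=(m_j,\,m_{j-1},\,m_{j-2}).
\end{align}
The decoder's belief at stage $j$ is exactly $\QQ_{w_j}$. In the unnormalized units of \eqref{eq:Fe}, a false value of $m_j$ costs the encoder at least $S/2=99$ through the bits. It gains at most $(70+82+46)/2=99$ through the shocks. So this is an equilibrium, and it attains the commitment utility.

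A quota on the actions cannot achieve this. An encoder that is free to choose which stages receive $w_p=1$ prefers those with a favorable shock. The decoder anticipates this and takes an outside action, as Corollary~\ref{coro:Conjecture}(i) confirms. In the equilibrium above, each stage borrows from two other stages a source of randomness that the encoder cannot cheaply manipulate and the decoder cannot fully see. The converse proof shows that nothing else works. When there are several equations, the links force the different groupings of stages to fit together.

\appendices

\section{Proof of Theorem \ref{theo:Exact}(a)}\label{app:Commitment}

\begin{lemma}[Best-Replies]\label{lem:BR}
(i) If $w\in\mc W$ is a best-reply to $\nu$, then $|\nu(u)-\QQ_w(u)|\le-\E_\nu[\zeta]$ for all $u\in\mc U$.\\
(ii) The action $w$ is a best-reply to $\QQ_w$. For small $\eta>0$, it is the only best-reply to the belief $\QQ^\eta_w(u)=\QQ_w(u)(1-2\eta\zeta)$.
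\end{lemma}
\begin{proof}
At belief $\nu$, the action $w$ yields $\|\nu\|_2^2-\|\nu-\QQ_w\|_2^2$ to the decoder. The action $(w,u',\pm)$ yields in addition
\begin{align}
\theta\Big(\E_\nu[\zeta]\pm\big(\nu(u')-\QQ_w(u')\big)\Big).\label{eq:Bonus}
\end{align}
If $w$ is a best-reply, all these terms are nonpositive, which is (i).

At $\nu=\QQ_w$ the terms \eqref{eq:Bonus} vanish. The actions attached to $w'\neq w$ lose at least $4\theta$ and recover less than $2\theta$, so they are strictly worse at $\QQ_w$ and near it. At $\nu=\QQ_w^\eta$ we have $\E_\nu[\zeta]=-\eta/2$ and $|\nu(u')-\QQ_w(u')|=\eta\QQ_w(u')\le\eta/16$. So the terms \eqref{eq:Bonus} are negative, which proves (ii).
\end{proof}

We have $\E_\PP[\zeta]=0$ and $\PP\ne\QQ_w$ for all $w$. So only outside actions are best-replies to $\PP$, and the utility of silence is $0$. We define
\begin{align}
y(b_p)=\frac{7b_p-3}4,\qquad g(u)=\frac1N\Big(2L+\frac S6\sum_{p\in\mc I}y(b_p)\Big)>0.
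\end{align}
Direct computation gives
\begin{align}
\E_{\QQ_w}[y(b_p)]=w_p,\qquad\E_\PP[y(b_p)]=\tfrac18,\qquad\E_{\QQ_w}[\fe(U,w)]=\E_{\QQ_w}[g],\qquad\E_\PP[g]=1.\label{eq:Y}
\end{align}

\emph{Upper bound.} The function $f_w(u)=N\big(\fe(u,w)-g(u)\big)-L\zeta$ satisfies $|f_w|\le4ST$ and $\E_{\QQ_w}[f_w]=0$. If $w$ is a best-reply to $\nu$, then Lemma~\ref{lem:BR}(i) gives
\begin{align}
N\,\E_\nu[\fe(U,w)-g(U)]=L\,\E_\nu[\zeta]+\sum_u\big(\nu(u)-\QQ_w(u)\big)f_w(u)\le\big(L-4ST|\mc U|\big)\E_\nu[\zeta]=0.
\end{align}
Outside actions yield $0\le\E_\nu[g]$. So the affine function $\nu\mapsto\E_\nu[g]$ majorizes $\psi_{\textsf e}$, and $\Fe^\star\le1$.

\emph{Lower bound.} Let $W_p$ be the product of $b_p$ with an independent Bernoulli$(1/4)$ variable, independently for each slot. The posterior belief given $W=w$ is $\QQ_w$. Disclose $W$ with probability $(1-2\eta\zeta)/(1+\eta)$, and send a null signal otherwise. The posterior belief after $w$ is now $\QQ_w^\eta$, so the decoder plays $w$ by Lemma~\ref{lem:BR}(ii). As $\eta\to0$, the encoder's utility tends to $\E_\PP[g]=1$ by \eqref{eq:Y}. Hence $\Fe^\star=1$.

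\section{Achievability Proof of Theorem \ref{theo:Exact}}\label{app:Achievability}

We call a pair $(j,p)$ of a stage and a slot a \emph{node}. It carries the source bit $b_{j,p}$.

\subsection{Exact Solutions}

Take a solution on a set of stages $\Omega\subset\{1,\dots,n\}$ with $|\Omega|=\kappa(n)$. For each equation $t$ and each $j\in\Omega$, we form the \emph{triple}
\begin{align}
\big\{(j,(t,1)),\ (\pi_{k_1}(j),(t,2)),\ (\pi_{k_3}(j),(t,3))\big\}.\label{eq:Triple}
\end{align}
These triples partition $\Omega\times\mc I$, and they have two properties:
\begin{itemize}
\item[(P1)] The three stages of a triple are distinct.
\item[(P2)] If the side $p\to q$ has label $k$, then $(j,p)$ and $(\pi_k(j),q)$ lie in the same triple.
\end{itemize}

\emph{Strategies.} A message contains one bit per triple. This is $T|\Omega|$ bits, which fit in $\mc X^n$ because $|\mc X|\ge2^T$. The encoder sends, for each triple, the product of its three source bits. At a stage $j\in\Omega$, the decoder plays the action $w_j\in\mc W$ whose coordinate $p$ is the message bit of the triple containing $(j,p)$. At the other stages it plays a fixed best-reply to $\PP$. It treats unused channel inputs as the all-zero message.

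\emph{Decoder's incentives.} By (P1), the nodes of a stage $j\in\Omega$ lie in distinct triples. So the posterior belief on $U_j$ is $\QQ_{w_j}$, and $w_j$ is a best-reply by Lemma~\ref{lem:BR}(ii). At the other stages the posterior belief is $\PP$.

\emph{Encoder's incentives.} Fix $u^n$ and an arbitrary message. Suppose that the bit of a triple $H$ is wrong, and correct it. We bound the change of $N\sum_j\fe(u_j,v_j)$.\\
$\bullet$ The source bits contribute $S\,\big|\sum_{(j,p)\in H}b_{j,p}-\frac52\big|\ge S/2$.\\
$\bullet$ By (P1), the shocks contribute at most $\frac12\sum_{(j,p)\in H}\omega_p(w_j)$ in absolute value. By (P2), the two bits compared in each link term of \eqref{eq:Links} are the message bit of one and the same triple. So these terms vanish, and the bound equals $S/2$.\\
The correction therefore does not lower the encoder's utility. Correcting the triples one at a time shows that the prescribed message is optimal.

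Each stage in $\Omega$ gives the encoder the expected utility $\big(2L+3T\cdot S\cdot\frac18\cdot\frac16\big)/N=1$. Hence $\NE_n\ge\kappa(n)/n$.

\subsection{Approximate Solutions}

Take a $\delta$-solution on $\Omega$. By using disjoint copies of it, we may assume that $\Omega\subset\{1,\dots,n\}$ and $|\Omega|/n\to1$ as $n\to\infty$. The triples \eqref{eq:Triple} still partition $\Omega\times\mc I$, and we use the same strategies. Each stage in $\Omega$ still yields expected utility $1$.

At most $4T\delta|\Omega|$ triples violate (P1) or (P2). Call a triple \emph{irregular} if it is one of these, or if one of its link terms in \eqref{eq:Links} involves one of these. There are $O(\delta n)$ irregular triples, with a constant that depends only on $\mc S$.

The decoder plays a best-reply at every stage that meets no irregular triple. Correcting a regular triple does not lower the encoder's utility, and correcting an irregular one lowers $\sum_j\fe(u_j,v_j)$ by at most $6$. So the strategies form an $O(\delta)$-equilibrium. This proves part (c).

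\section{Converse Proof of Theorem \ref{theo:Exact}}\label{app:Converse}

We prove a stronger statement, which allows any finite set of messages and arbitrary prices on them. A message is \emph{used} at $u^n$ if $\sigma$ sends it there with positive probability. We discard the messages that are never used.

\begin{proposition}\label{prop:Converse}
In the game $\Gamma_{\mc S}$, let $(\sigma,\tau)$ be strategies with a finite set of messages, each carrying a real price. Assume the following.\\
(D) After each message and at each stage $j$, the decoder plays only best-replies to its posterior belief on $U_j$.\\
(E) Every message used at $u^n$ maximizes the encoder's expected utility given $u^n$, plus the price.\\
Then $\Fe^n(\sigma,\tau)\le\kappa(n)/n$.
\end{proposition}
An equilibrium satisfies (D) and (E) with zero prices, since utilities are additive and $\PP$ has full support.

\subsection{The Message Ignores the Shocks}

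For a message $m$, let $a_{j,R}(m)$ be the probability that the decoder's action at stage $j$ belongs to the test $R$. We abbreviate $a_{j,p}=a_{j,R_p}$. Let $\alpha_j(m)$ be the probability that this action is active. We treat $\mc W$ as one more test, with weight $L$, shock $\zeta_j$ and probability $\alpha_j$. The index $e$ ranges over all pairs of a stage and a test, including this one. Up to a positive factor, the objective in (E) is
\begin{align}
c(m)+\sum_e\lambda_e\,\xi_e\,a_e(m)+S\sum_{(j,p)}b_{j,p}\,a_{j,p}(m),\label{eq:Objective}
\end{align}
where $c(m)$ does not depend on the source. From now on, $b$ denotes the vector of all $3Tn$ source bits.

\begin{lemma}\label{lem:Shocks}
(i) If $\alpha_j(m)>0$, then a single active action $w_j(m)$ is played at stage $j$, and the posterior belief on $U_j$ is $\QQ_{w_j(m)}$.\\
(ii) The vector $(a_e(m))_e$ is the same for all messages used at sequences with the same bits $b$. We denote it by $(a_e(b))_e$.\\
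(iii) If $b$ and $b'$ differ only at the node $\beta$, and $b_\beta=1$, then $a_\beta(b')=0$ and
\begin{align}
\sum_e\lambda_e\,|a_e(b)-a_e(b')|\le S\,a_\beta(b).\label{eq:Budget}
\end{align}
\end{lemma}
\begin{proof}
(i) We start with the standard monotonicity argument of mechanism design \cite{Roc87}. Let $u^+$ and $u^-$ be two source sequences that differ only in the shock $e$, equal to $\frac12$ and $-\frac12$ respectively. Let $m^+$ and $m^-$ be used there. Adding the two optimality inequalities gives $a_e(m^+)\ge a_e(m^-)$. Hence, for the random message $M$,
\begin{align}
\E[\xi_e\,a_e(M)]\ge0,\label{eq:Monotone}
\end{align}
and equality requires $a_e(m^+)=a_e(m^-)$ for all such choices.

By (D) and Lemma~\ref{lem:BR}(i), $\E[\zeta_j|M=m]\le0$ whenever $\alpha_j(m)>0$. But \eqref{eq:Monotone} says that $\E[\zeta_j\alpha_j(M)]\ge0$. So $\E[\zeta_j|M=m]=0$ for all these messages. Lemma~\ref{lem:BR}(i) then shows that the posterior belief equals $\QQ_w$ for each active action $w$ that is played. The beliefs $\QQ_w$ are distinct, which proves (i).

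(ii) Under $\QQ_w$ all shocks have mean zero. So by (i), equality holds in \eqref{eq:Monotone} for every $e$, and $a_e(m^+)=a_e(m^-)$ always. This has two consequences. First, all messages used at a given sequence have the same vector $(a_e)_e$. Second, the difference of \eqref{eq:Objective} between $m^+$ and $m^-$ is the same at $u^+$ and at $u^-$, so it is zero. Thus a message used at some sequence remains optimal when any single shock is reversed.

Now take $f\ne e$ and reverse the shock $f$ in both $u^+$ and $u^-$. At both new sequences, the difference of \eqref{eq:Objective} between $m^+$ and $m^-$ equals the same number $\pm\lambda_f\big(a_f(m^+)-a_f(m^-)\big)$. This number is nonnegative because $m^+$ is optimal at the first sequence. It is nonpositive because $m^-$ is optimal at the second. Hence $a_f(m^+)=a_f(m^-)$ for all $f$. Reversing the shocks one at a time proves (ii).

(iii) Under $\QQ_w$, $w_p=1$ implies $b_p=1$. So $a_\beta(b')=0$ by (i). Choose shocks $\xi$ with $2\xi_e\big(a_e(b')-a_e(b)\big)=|a_e(b')-a_e(b)|$ for all $e$. Take a message used at $(b,\xi)$ and a message used at $(b',-\xi)$. Adding their two optimality inequalities gives \eqref{eq:Budget}.
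\end{proof}

\subsection{Isoperimetric Inequality}

Let $\mu$ be the uniform distribution on the cube of source bits, and let $b^\beta$ be the vector $b$ with the bit $\beta$ reversed. The \emph{total influence} of a subset $B$ of the cube is
\begin{align}
I(B)=\sum_\beta\mu\big(\{b:\ \UN_B(b)\ne\UN_B(b^\beta)\}\big).
\end{align}
A \emph{subcube} is a set obtained by fixing the values of some bits. We use the following classical result, see \cite{Har64}, \cite{Hart76} and the statement in \cite{Ell11}.

\begin{theorem}[Edge-Isoperimetric Inequality]\label{theo:Harper}
Among the subsets of a cube with a given cardinality, the initial segment of the lexicographic order minimizes $I$. Moreover,
\begin{align}
I(B)\ge2\mu(B)\log_2\frac1{\mu(B)},\label{eq:Iso}
\end{align}
and a nonempty set $B$ attains equality in \eqref{eq:Iso} only if it is a subcube.
\end{theorem}

Consider an initial segment of measure $x$. Among the blocks of points that share their first $k$ bits, at most one is partly filled. So the next bit contributes $2^{1-k}\dist(2^kx,\Z)$ to the total influence. As observed in \cite{Guu00}, this gives
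\begin{align}
I(B)\ge J(\mu(B)),\qquad\text{where}\quad J(x)=\sum_{k\ge0}2^{1-k}\dist(2^kx,\Z)\label{eq:Takagi}
\end{align}
is twice the Takagi function. We have $J(1/8)=J(7/64)=3/4$. If $0<h\le\frac12$ and $|x-x'|\le2h$, then
\begin{align}
|J(x)-J(x')|\le4\sum_{k\ge0}\min(h,2^{-k-1})\le4h\Big(\log_2\frac1h+2\Big)\le12h\log_2\frac1h.\label{eq:Modulus}
\end{align}

Fix a stage $j$ and a level $s\in[0,1)$. We define
\begin{align}
A&=\{b:\ \alpha_j(b)>s\},\qquad B_R=\{b:\ a_{j,R}(b)>s\},\\
D_j(s)&=L\,I(A)+\sum_{R\in\mc R}\lambda_R\,I(B_R)-2S\sum_{p\in\mc I}\mu(B_{R_p}).
\end{align}
On $A$, the active action $w_j$ is a function of $b$, and $B_R=\{b\in A:\ w_j(b)\in R\}$. By Lemma~\ref{lem:Shocks}(ii), the event $\{b\in A,\ w_j(b)=w\}$ is also determined by the message. So by Lemma~\ref{lem:Shocks}(i), the conditional distribution of $U_j$ on this event is $\QQ_w$. With \eqref{eq:Y} we obtain, for distinct slots $p$ and $p'$,
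\begin{align}
\mu(B_{R_p})=\E\big[\UN_A\,y(b_{j,p})\big],\qquad\mu(B_{R_p}\cap B_{R_{p'}})=\E\big[\UN_A\,y(b_{j,p})\,y(b_{j,p'})\big].\label{eq:Frequencies}
\end{align}

\begin{lemma}\label{lem:Deficit}
We have $D_j(s)\ge0$. If $D_j(s)=0$, then either $A$ is empty, or $A$ is the whole cube and each $B_{R_p}$ is a subcube of measure $1/8$.
\end{lemma}
\begin{proof}
Let $h=1-\mu(A)$. We use that $L>9ST$ and that there are $3T$ slots.

\emph{Case $h>1/2$.} Here $I(A)\ge2\mu(A)$ by \eqref{eq:Iso}, and $B_{R_p}\subset A$. So $D_j(s)\ge(2L-6ST)\mu(A)$, which is positive unless $A$ is empty.

\emph{Case $0<h\le1/2$.} Applying \eqref{eq:Iso} to the complement of $A$ gives $I(A)\ge2h\log_2(1/h)\ge2h$. Since $|y|\le1$ and $|1-y|\le7/4$, equation \eqref{eq:Frequencies} shows that $\mu(B_{R_p})$ is within $h$ of $1/8$. It also shows that $\mu(B_R)$ is within $2h$ of $7/64$ for the tests attached to links. Therefore,
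\begin{align}
D_j(s)&\ge L\,I(A)+ST\Big(\frac34-12h\log_2\frac1h\Big)-6ST\Big(\frac18+h\Big)\label{eq:D1}\\
&\ge(L-9ST)\,I(A)>0.\label{eq:D2}
\end{align}
Eq.~\eqref{eq:D1} comes from \eqref{eq:Takagi}, \eqref{eq:Modulus} and $\sum_{R\in\mc R}\lambda_R=ST$.\\
Eq.~\eqref{eq:D2} comes from the two lower bounds on $I(A)$.

\emph{Case $h=0$.} By \eqref{eq:Frequencies}, the measures are exactly $1/8$ and $7/64$. So $D_j(s)=\sum_{R\in\mc R}\lambda_R\big(I(B_R)-\frac34\big)$, and each term is nonnegative by \eqref{eq:Takagi}. If the sum is zero, each $B_{R_p}$ attains equality in \eqref{eq:Iso}, so it is a subcube.
\end{proof}

We now average \eqref{eq:Budget} over the edges of the cube:
\begin{align}
0&\ge\sum_\beta\Big(\sum_e\lambda_e\,\E\big|a_e(b)-a_e(b^\beta)\big|-2S\,\E[a_\beta(b)]\Big)\label{eq:Sum1}\\
&=\sum_{j=1}^n\int_0^1D_j(s)\,ds.\label{eq:Sum2}
\end{align}
Eq.~\eqref{eq:Sum1} comes from \eqref{eq:Budget} and from $\E[a_\beta|b_\beta=1]=2\,\E[a_\beta]$, which holds because $a_\beta$ vanishes when $b_\beta=0$.\\
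Eq.~\eqref{eq:Sum2} comes from the identity $|x-x'|=\int_0^1|\UN_{x>s}-\UN_{x'>s}|\,ds$ for $x,x'\in[0,1]$.

Each $D_j$ is a right-continuous step function. So Lemma~\ref{lem:Deficit} implies that $D_j(s)=0$ for all $j$ and all $s\in[0,1)$. We draw three conclusions.
\begin{itemize}
\item[(C1)] Each $\alpha_j(b)$ is a constant $\alpha_j$. We let $\Omega=\{j:\ \alpha_j>0\}$.
\item[(C2)] For each node $\beta=(j,p)$ with $j\in\Omega$, we have $a_\beta=\alpha_j\UN_{C_\beta}$. Here $C_\beta$ is a subcube defined by three conditions, one of which is $b_\beta=1$. By \eqref{eq:Frequencies}, $\mu(C_\beta\cap C_{\beta'})=1/64$ for distinct nodes $\beta,\beta'$ of the same stage.
\item[(C3)] Every inequality \eqref{eq:Budget} is an equality.
\end{itemize}

\subsection{Recovering the Permutations}

\begin{lemma}[Triples]\label{lem:Triples}
The nodes of $\Omega\times\mc I$ are partitioned into triples, each with three distinct stages. For $j\in\Omega$, the coordinate $p$ of $w_j(b)$ is the product of the source bits of the triple that contains $(j,p)$.
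\end{lemma}
\begin{proof}
Let $\beta\in\Omega\times\mc I$, and let $\gamma$ be another node whose bit is fixed by $C_\beta$. Take any $b$ that satisfies $b_\gamma=1$ and the two conditions of $C_\beta$ that do not concern $\gamma$. Reversing $b_\gamma$ changes $a_\beta$, so $a_\gamma(b)>0$ by \eqref{eq:Budget}. Hence $\gamma\in\Omega\times\mc I$, and $C_\gamma$ contains all such $b$. These $b$ form a set of measure $1/8$, so this set is $C_\gamma$. We have shown:
\begin{itemize}
\item[$(\ast)$] $C_\gamma$ is obtained from $C_\beta$ by replacing the condition on $\gamma$ with $b_\gamma=1$.
\end{itemize}
Let $\beta,\gamma,\gamma'$ be the three nodes fixed by $C_\beta$. Applying $(\ast)$ to $(\beta,\gamma)$ and then to $(\gamma,\gamma')$ gives $C_{\gamma'}=\{b_\beta=b_\gamma=b_{\gamma'}=1\}$. Applying it to $(\beta,\gamma')$ shows that $C_\beta$ and $C_{\gamma'}$ impose the same condition on $\gamma$, namely $b_\gamma=1$. By symmetry, $C_\beta$ also imposes $b_{\gamma'}=1$. Thus $C_\beta=C_\gamma=C_{\gamma'}=\{b_\beta=b_\gamma=b_{\gamma'}=1\}$, which defines the partition. Two nodes of one stage cannot share a triple, since their subcubes intersect in measure $1/64$.
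\end{proof}

\begin{lemma}[Slots and Links]\label{lem:Links}
(i) The slots of any triple are the three slots of one equation.\\
(ii) Let $p\to q$ and $\tilde p\to\tilde q$ be the two sides of a link, in either order. If $(i,p)$ and $(j,q)$ share a triple, then so do $(i,\tilde p)$ and $(j,\tilde q)$.
\end{lemma}
\begin{proof}
Fix a triple $H$, and take $b$ equal to $1$ on $H$. Reversing the bit of any node $(i,p')\in H$ reverses one coordinate of the active action at each of the three stages of $H$. It changes no other $w_j$ and no $\alpha_j$. So (C3) reads
\begin{align}
\sum_{(j,p)\in H}\alpha_j\,\omega_p\big(w_j(b)\big)=S\,\alpha_i.
\end{align}
The left-hand side does not depend on the reversed node. Hence the three values $\alpha_i$ are equal, and
\begin{align}
\sum_{(j,p)\in H}\omega_p\big(w_j(b)\big)=S.\label{eq:Tight}
\end{align}
This holds for all values of the products on the other triples, and these values can be chosen freely.

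(i) Set all the other products to $0$. By \eqref{eq:Omega}, equation \eqref{eq:Tight} becomes $\sum_{(j,p)\in H}\rho_p=S$. Let $n_{t,r}$ be the number of nodes of $H$ with slot $(t,r)$. By \eqref{eq:Rho},
\begin{align}
\sum_{t=1}^T\Big((n_{t,1}-n_{t,3})\,4^{2t-1}+(n_{t,2}-n_{t,3})\,4^{2t}\Big)=0.
\end{align}
The coefficients lie in $\{-3,\dots,3\}$. The lowest nonzero one would have to be divisible by $4$, so they all vanish. Thus $n_{t,1}=n_{t,2}=n_{t,3}$ for each $t$. As $H$ has three nodes, this proves (i).

(ii) By (i) we may apply \eqref{eq:Links}. With \eqref{eq:Tight}, it shows that the link terms of $H$ sum to zero. Each link occurs at most once in this sum, and the coefficient of $2^\ell$ lies in $\{-1,0,1\}$. By the same divisibility argument, each term vanishes. So if $(i,p),(j,q)\in H$, then coordinate $\tilde p$ of $w_i(b)$ equals coordinate $\tilde q$ of $w_j(b)$, whatever the products on the other triples. The nodes $(i,\tilde p)$ and $(j,\tilde q)$ lie outside $H$, so they must share a triple.
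\end{proof}

For a side $p\to q$ and $i\in\Omega$, let $\pi_{p\to q}(i)$ be the stage of the node with slot $q$ in the triple of $(i,p)$. By Lemma~\ref{lem:Links}(i), this is well defined and is a permutation of $\Omega$. It has no fixed point, by Lemma~\ref{lem:Triples}. By construction,
\begin{align}
\pi_{(t,1)\to(t,3)}=\pi_{(t,2)\to(t,3)}\circ\pi_{(t,1)\to(t,2)}.
\end{align}
By Lemma~\ref{lem:Links}(ii), sides with the same label give the same permutation. We have thus found a solution of $\mc S$ on $\Omega$, and $|\Omega|\le\kappa(n)$. Finally,
\begin{align}
\Fe^n(\sigma,\tau)=\frac1n\sum_{j\in\Omega}\alpha_j\,\E[g(U_j)]\le\frac{|\Omega|}n\le\frac{\kappa(n)}n.\label{eq:Final}
\end{align}
The equality in \eqref{eq:Final} comes from Lemma~\ref{lem:Shocks}(i), (C1) and \eqref{eq:Y}. This concludes the proof of Proposition~\ref{prop:Converse} and of Theorem~\ref{theo:Exact}.

\section{Proof of Proposition \ref{prop:Groups}}\label{app:Groups}

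We use the following theorem of Slobodskoi \cite{Slo81}, in the form given by Bridson-Wilton \cite[Theorem 2.1]{BW15}.

\begin{theorem}\label{theo:Slobodskoi}
There is a finitely presented group $G$ for which no algorithm decides whether a given word in the generators has trivial image in every finite quotient of $G$.
\end{theorem}

Fix a finite presentation of a group $G$ and a nonempty word $z$. Let $F$ consist of the empty word $e$, the generators and their inverses, and all prefixes of $z$ and of the relators, including these words themselves. Let $\mc L\subset F^3$ consist of:\\
$\bullet$ all $(f,f',f'')$ such that $f''$ is the concatenation of $f$ and $f'$;\\
$\bullet$ $(a,a^{-1},e)$ for each generator $a$, and $(r,e,e)$ for each relator $r$.\\
A family $(\gamma_f)_{f\in F}$ in a group satisfies $\gamma_f\gamma_{f'}=\gamma_{f''}$ on $\mc L$ if and only if it is the evaluation on $F$ of a homomorphism from $G$.

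We take three unknowns per word, as in the encodings of groups by Dowling geometries used in \cite{KY22}. The system $\mc S$ has unknowns $A_f,B_f,C_f$ for $f\in F$ and one more unknown $D$. Its equations are
\begin{align}
C_{f''}=A_f\circ B_{f'}\quad\text{for }(f,f',f'')\in\mc L,\qquad\qquad A_z=D\circ A_e.
\end{align}

Suppose that $\mc S$ has a solution on a nonempty set. Since $(f,e,f)$ and $(e,f,f)$ belong to $\mc L$, we have $C_f=A_fB_e$ and $B_f=A_e^{-1}A_fB_e$. So the permutations $\gamma_f=A_fA_e^{-1}$ satisfy $\gamma_f\gamma_{f'}=\gamma_{f''}$ on $\mc L$. They define a homomorphism from $G$ to a finite group, and $\gamma_z=D$ is not the identity.

Conversely, let $\gamma:G\to G'$ be a homomorphism with $\gamma_z\ne1$. In the group $G'\times\Z_3$, where $\Z_3$ is written additively, the elements
\begin{align}
A_f=B_f=(\gamma_f,1),\qquad C_f=(\gamma_f,2),\qquad D=(\gamma_z,0)\label{eq:Elements}
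\end{align}
satisfy the equations, and none of them is the identity. If $G'$ is finite, their action by left multiplication is a solution. Hence $\mc S$ is solvable if and only if $z$ has nontrivial image in some finite quotient of $G$. With Theorem~\ref{theo:Slobodskoi}, this proves (i).

For (ii), take the Baumslag-Solitar group $G=\langle a,s\,|\,s^{-1}a^2s=a^3\rangle$, and let $z$ be the commutator of $a$ and $s^{-1}as$. It is classical that $z\ne1$ in $G$, by Britton's lemma. In a finite quotient, $a^2$ and $a^3$ have the same order, so the order of $a$ is odd. Then $a$ is a power of $a^2$, so $s^{-1}as$ is a power of $a$, and $z$ becomes trivial. Hence $\mc S$ is not solvable.

On the other hand, $G$ is residually solvable and therefore sofic, see \cite{Pes08}, and so is $G\times\Z_3$. Soficity means that, for every $\delta>0$, any finite subset of the group can be mapped to permutations of a nonempty finite set with two properties. Products within the subset are respected outside a fraction $\delta$ of the points, and each nontrivial element fixes at most a fraction $\delta$ of the points. Applied to the elements \eqref{eq:Elements} with $G'=G$, this gives a $\delta$-solution. This proves (ii).

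\end{document}
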